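# Beyond bias two in the Erdős–Szekeres Maker–Breaker game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Maker wins the bichromatic Erdős–Szekeres game for every hole size $k$ against every bias $s<3$, and that Breaker wins with bias $4$ for every $k\ge 9$. For large $k$ the threshold bias was previously known to lie between $2$ and $6$. In the monochromatic game with fixed bias, we reduce the number of rounds Maker needs from $2^{O(k)}$ to $2^{O(\sqrt k\log k)}$.

## 1. Introduction

Maker and Breaker place points in the plane, no three on a line. In round $i$ of the game with *bias* $s$, Maker places one point and then Breaker places $\lfloor si\rfloor-\lfloor s(i-1)\rfloor$ points. A *$k$-hole* is a set of $k$ played points in convex position whose convex hull contains no other played point. Every subset of a hole is a hole.

In the *monochromatic* game Maker wins as soon as there is a $k$-hole. In the *bichromatic* game the hole must consist of her own points. Breaker wins if Maker never does. Let $s(k)$ be the infimum of the biases with which Breaker wins the bichromatic game.

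### Previous results

The games were proposed by Aichholzer et al. [1]. Das and Valla [4] showed that Maker wins the unbiased monochromatic game for $k\le8$. To my knowledge, the best general bounds are those of Džuklevski, Pálvölgyi, Pokrovskiy, Tóth, Valla and Verlinde [5]:

* Maker wins the bichromatic game for every $k$ when $s<2$.
* Breaker wins it with bias $12$ for $k\ge8$, with bias $8$ for $k\ge11$, and with bias $6$ for $k\ge17$.
* In the one-round bichromatic game, where Maker places all her points first, the threshold is exactly $2$.
* Maker wins the monochromatic game with integer bias $s\geq 1$ in $O((4s)^{k-2})$ rounds.

They ask whether bias $2$ also suffices for Breaker in the multi-round bichromatic game, whether any constant bias suffices when $3<k<8$, and whether their exponential number of rounds can be reduced.

### New results

**Theorem 1.** For every $k$ and every $s<3$, Maker wins the bichromatic game with bias $s$.

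So bias $2$ does not suffice for Breaker, and the multi-round threshold is strictly larger than the one-round threshold.

**Theorem 2.** Breaker wins the bichromatic game if $s\ge4$ and $k\ge9$, if $s\ge5$ and $k\ge7$, or if $s\ge7$ and $k\ge6$. For $k=4$, Maker wins against every bias.

Together these give
$$3\le s(k)\le4\qquad\text{for all }k\ge9 .$$

**Theorem 3.** Let $k\ge3$, $s\ge1$ and $d=\lceil4\sqrt{sk}\,\rceil+1$. Maker wins the monochromatic game with bias $s$ within $(2k)^d$ rounds. Her strategy works even in the one-round game.

For fixed $s$, this bound is $2^{O(\sqrt k\log k)}$.

The bichromatic game remains undecided for $3\le s<4$ and large $k$. I also do not determine whether $s(5)$ is finite.

Several ideas come from [5]: one point can extend two partial holes, Maker can run many attempts in parallel, and Breaker can surround Maker's points by small regular polygons. Section 4 uses a generically projected grid whose lines are bent into parabolas, as in [5], where the projection follows Alon [2]. Perturbation at widely separated scales is familiar from Horton-type constructions; see [3].

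## 2. Proof of Theorem 1

Maker stores many thin holes pointing at a common centre. She then plays a tiny cluster of points there and chooses one of them as the new centre. Whichever she chooses, she has extended two holes per move, which is exactly what Breaker can destroy at bias $2$. The key fact is that Breaker cannot be perfectly efficient for all choices of centre at once. So Maker gains one extended hole per cluster.

We first work in an *auxiliary game*, which may start from any finite position. In each turn Maker names a nonempty open set. Her opponent puts a Maker point in that set and then at most two Breaker points anywhere, keeping general position.

### 2.1 Petals and fans

Let $z$ be any point, played or not. A nonempty set $A$ of Maker points with $z\notin A$ is a *petal at $z$* if $A\cup\{z\}$ is in convex position and its *polygon* $\operatorname{conv}(A\cup\{z\})$ contains no played point outside $A\cup\{z\}$. When $|A|=1$, the polygon is a segment.

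A petal is *right* (*left*) if all its points have larger (smaller) $x$-coordinate than $z$. We use only petals of these two kinds. The *slopes* of $A$ are the slopes of the lines $za$, $a\in A$. Two petals are *apart* if they lie on different sides or their slopes span disjoint closed intervals. Their polygons then meet only in $z$.

We repeatedly use the following consequence of continuity.

**(O)** Let $A$ be a petal at $z$, and let $D$ be a sufficiently small disc about $z$. Then every point of $A$ is an extreme point of $\operatorname{conv}(A\cup D)$, and this hull contains no currently played point outside $A\cup\{z\}$. Moreover, $A\cup\{z'\}$ is in convex position for all $z'\in D$. Any given finite list of strict inequalities between slopes or coordinates persists when $z$ is replaced by $z'$.

For an open interval $J$, an *$N$-fan of type $(a,b)$ over $J$* consists of $N$ right petals of size $a$ and $N$ left petals of size $b$ at an **unplayed** point $z$. The petals must be pairwise apart and have all their slopes in $J$.

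**Lemma 4.** Given a fan over $J$ at $z$, every sufficiently small open disc $D$ about $z$ has the following property. Seen from any $z'\in D$, the members of the fan keep their sides, have slopes in $J$, and are pairwise apart. After any $m$ further points are played, all but at most $m$ members are petals at $z'$.

*Proof.* Apply (O). The polygons at $z'$ pairwise meet only in $z'$, so each new point spoils at most one. ∎

**Proposition 5.** For all $w\ge2$ and $N\ge1$ there is a number $T(w,N)$ with the following property. From any position of the auxiliary game, for any open disc $U$ and any nonempty open interval $J$, Maker can obtain an $N$-fan over $J$ at a point of $U$, of some type $(a,b)$ with $a+b=w$. She plays only in $U$ and needs at most $T(w,N)$ turns.

*Proof of Theorem 1 from Proposition 5.* A fan with $a+b=2k$ contains a petal of size at least $k$, and hence a $k$-hole. So Maker wins the auxiliary game inside any disc within $T=T(2k,1)$ turns.

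In the real game she takes many disjoint discs and simulates an auxiliary game in each, counting only the points inside that disc. In one *sweep* she makes one move in each active disc, at any legal point of the open set named by its simulation. Breaker's points are reported to the simulations at the end of the sweep. Discs that received three or more of them are abandoned.

If $t$ discs are active, Breaker plays at most $st+1$ points during the sweep. Hence at least $(1-s/3)t-1/3$ discs remain active. Since $s<3$, some disc survives $T$ sweeps if there were enough at the start. Discs are convex, so the hole built in this disc is a hole in the real game. ∎

### 2.2 Patterns

The next lemma describes the clusters. For intervals, $I<I'$ means that every element of $I$ is smaller than every element of $I'$. The intervals in the lemma are symmetric in their two indices.

**Lemma 6.** For every $n$ and every nonempty open interval $J$, there are concentric open discs $B_i'\subset B_i$ for $1\le i\le n$, and nonempty open intervals $J_i$, $I_{ij}$, $I_{ij}^-$, $I_{ij}^+$ for $i\ne j$, with the following properties.

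* **(P1)** The intervals $I_{ij}$ ($i<j$) and $J_i$ are pairwise disjoint subintervals of $J$. For each $i$,
$$I_{i1}<\dots<I_{i,i-1}<J_i<I_{i,i+1}<\dots<I_{in}.$$
* **(P2)** For $i<j$, the disc $B_i$ lies strictly to the left of $B_j$, and every line meeting both has slope in $I_{ij}$.
* **(P3)** The *windows* $I_{ij}^-<I_{ij}^+$ lie in $I_{ij}$. Every line meeting $B_i'$ and $B_j'$ has slope strictly between them.
* **(P4)** Let $\widehat I_{ij}$ be the convex hull of $I_{ij}^-\cup I_{ij}^+$. Suppose that $v_i\in B_i'$ for all $i$ and that $g\notin\bigcup_l B_l$. Then the slope of $v_ig$ belongs to $\bigcup_{j\ne i}\widehat I_{ij}$ for at most four indices $i$.

*Proof.* Choose algebraically independent numbers $x_1<\dots<x_n$ with $2x_i\in J$. The centres of the discs are $q_i=(x_i,x_i^2)$. The slopes $\sigma_{ij}=x_i+x_j$ of the lines $q_iq_j$ and the numbers $2x_i$ are all distinct.

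No three of these lines meet outside $\{q_1,\dots,q_n\}$. Indeed, three such lines would have six distinct endpoints, and their concurrency would be a nontrivial rational polynomial relation among the $x_i$.

Take small intervals $I_{ij}\ni\sigma_{ij}$ and $J_i\ni2x_i$ satisfying (P1), and then small discs $B_i$ satisfying (P2). For small $\eta>0$ put
$$I_{ij}^-=(\sigma_{ij}-2\eta,\sigma_{ij}-\eta),\qquad I_{ij}^+=(\sigma_{ij}+\eta,\sigma_{ij}+2\eta).$$
Choose the discs $B_i'$ of radius at most $\eta$ and small enough for (P3).

Suppose that (P4) fails along a sequence $\eta\to0$. Five indices involve at least three distinct pairs $\{i,j\}$. Along a subsequence, three lines through $g$ therefore converge to three distinct lines $q_iq_j$. These are pairwise nonparallel, so $g$ converges to a common point of all three. This point lies outside the discs $B_l$, a contradiction. ∎

We call these data a *pattern for $J$*. Translating the configuration of discs, or scaling it by a positive factor, preserves (P1)–(P4) with the same intervals.

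### 2.3 Proof of Proposition 5

We use induction on $w$. For $w=2$, fix $z_0\in U$. Maker plays $N$ points of $U$ on each side of $z_0$, with slopes from $z_0$ in $J$. They form a fan of type $(1,1)$ at any sufficiently close point $z$ lying on no line through two played points.

Now assume the statement for $w$ and all $N$. To prove it for $w+1$ and a given $N$, put
$$R=4wN,\qquad n=4R+4.$$
Fix a tree of $n$-point patterns with $R$ levels. The root is a pattern for $J$, and the $i$th child of a pattern is a pattern for its interval $J_i$. List all windows of all these patterns as $W_1,\dots,W_L$. The number $L$ depends only on $w$ and $N$.

#### Step 1: building a supply

For $l=L,L-1,\dots,1$ define
$$N_l=N+3Rn+3\sum_{m>l}T(w,N_m).$$
For $l=1,\dots,L$ in turn, Maker uses the induction hypothesis to build an $N_l$-fan over $W_l$ whose type has sum $w$. She builds the first in $U$. She builds each later one in a disc given by Lemma 4 for the preceding fan, taking these discs nested inside $U$. Let $D$ be the disc for the last fan.

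Step 2 will take at most $Rn$ turns, and each turn adds at most three points. Lemma 4 therefore gives the following.

**(S)** Until the end of Step 2, for every window and every $z\in D$, at least $N$ right members and $N$ left members of that window's fan are petals at $z$.

#### Step 2: extending petals

Maker plays a point in $D$ and then plays $R$ *stages* of $n-1$ turns each. The stages use the patterns along one branch of the tree. By (P1), all the intervals $I_{ij}$ belonging to these patterns are pairwise disjoint.

After $r$ stages she will have a Maker point $c\in D$, an interval $J^r$, and a family $\mathcal O$ of $r$ petals at $c$. If $r<R$, the next pattern on the branch is a pattern for $J^r$. The petals in $\mathcal O$ are labelled by distinct windows of the patterns already used, and they satisfy three conditions.

* **(a)** A petal labelled $I_{ij}^\pm$ has its slopes in $I_{ij}$. If it is a right petal then $I_{ij}>J^r$, and if it is a left petal then $I_{ij}<J^r$.
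* **(b)** It has one more point than the members on the same side of that window's fan.
* **(c)** Two petals labelled $I_{ij}^+$ and $I_{ij}^-$ from the same pattern share a point $v$. Their remaining points lie strictly on opposite sides of the line $cv$.

Initially $c$ is the point just played, $J^0=J$, and $\mathcal O=\emptyset$.

Suppose that $r<R$ stages are complete. From now on, indexed intervals refer to the next pattern. For every ordered pair $i\ne j$ and each sign, use (S) to choose a petal $A_{ij}^\pm$ at $c$ from the fan of $I_{ij}^\pm$. Choose a right petal if $j>i$ and a left petal if $j<i$.

Take a disc $D'\subset D$ about $c$ for which (O) applies to all these petals and to all members of $\mathcal O$. Make it small enough that (a) and (c) hold with any point of $D'$ in place of $c$. Scale and translate the pattern into $D'$ so that $B_1$ is centred at $c$. Put $v_1=c$. Maker plays $v_i\in B_i'$ for $i=2,\dots,n$. Let $X$ be the set of Breaker's replies, so $|X|\le2(n-1)$.

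For each candidate centre $v_i$, consider the family
$$\mathcal F_i=\mathcal O\cup\{A_{ij}^\pm\cup\{v_j\}:j\ne i\},$$
which has $r+2(n-1)$ members. Its polygons at $v_i$ are the $r$ *old* polygons $\operatorname{conv}(A\cup\{v_i\})$, $A\in\mathcal O$, and the *new* polygons
$$P_{ij}^\pm=\operatorname{conv}(A_{ij}^\pm\cup\{v_i,v_j\}).$$

By (P3), $A_{ij}^+$ and $A_{ij}^-$ lie strictly on opposite sides of the line $v_iv_j$. Together with (O), this shows that $A_{ij}^\pm\cup\{v_i,v_j\}$ is in convex position. Seen from $v_i$, the polygon $P_{ij}^\pm$ lies on the same side (left or right) as $v_j$ and has slopes in $\widehat I_{ij}\subset I_{ij}$. Using also (a) and (c), we see that the polygons of $\mathcal F_i$ have pairwise disjoint interiors.

By (O), they contain no point played before this stage, apart from their own vertices and possibly $c=v_1$. By (P2) and the disjointness of the slope intervals, they contain no $v_l$ other than their own vertices. Thus a member of $\mathcal F_i$ is a petal at $v_i$ unless its polygon contains a point of $X$. By general position, any such point is interior.

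**Claim.** For some $i$, at least $r+1$ members of $\mathcal F_i$ are petals at $v_i$.

*Proof.* Suppose not. Then for every $i$, the set $X$ meets at least $2(n-1)$ polygons with disjoint interiors. Hence $|X|=2(n-1)$, and

$(*)$ for every $i$, each point of $X$ lies in exactly one polygon of $\mathcal F_i$, and no polygon of $\mathcal F_i$ contains two points of $X$.

Call a point of $X$ *far* if it lies in no disc $B_j$. By (P4) and $(*)$, a far point lies in an old polygon for at least $n-4$ values of $i$. For each $i$, the old polygons contain at most $r$ points of $X$ in total. So there are at most $rn/(n-4)\le2r$ far points.

Let $i\ne j$. By (P2), the only polygons of $\mathcal F_i$ that can meet $B_j$ are $P_{ij}^+$ and $P_{ij}^-$. By $(*)$, we get $|X\cap B_j|\le2$. Call $j$ *full* if equality holds. In that case $P_{ij}^+$ and $P_{ij}^-$ each contain a point of $X\cap B_j$, for every $i\ne j$.

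The discs together contain at least $2n-2-2r$ points of $X$. So at most $2r+2<n/2$ indices are not full, and some two consecutive indices $i,i+1$ are both full.

Let $\ell$ be the line $v_iv_{i+1}$. The two points of $X\cap B_i$ lie in $P_{i+1,i}^+$ and $P_{i+1,i}^-$. Hence one of them, say $g$, lies strictly below $\ell$.

Now consider $\mathcal F_i$. By (P1) and (a), all its right polygons other than $P_{i,i+1}^\pm$ have slopes greater than that of $\ell$. All its left polygons have slopes smaller than that of $\ell$. All these polygons therefore lie on or above $\ell$, and so does $P_{i,i+1}^+$. By $(*)$, we must have $g\in P_{i,i+1}^-$. But $i+1$ is full, so this polygon also contains a point of $X\cap B_{i+1}$. This contradicts $(*)$. ∎

Take $i$ as in the Claim. The new centre is $v_i$, the new interval is $J^{r+1}=J_i$, and the new family $\mathcal O$ consists of $r+1$ members of $\mathcal F_i$ that are petals at $v_i$. The set $A_{ij}^\pm\cup\{v_j\}$ receives the label $I_{ij}^\pm$. Condition (a) follows from (P1) and $J_i\subset J^r$. Conditions (b) and (c) hold by construction.

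#### Step 3: extracting a fan

After $R$ stages there are $R=4wN$ labelled petals at $c$. Choose an unplayed point $z\in D$ directly below $c$ and very close to it. By (O), these sets are petals at $z$, with slopes in the same intervals. Their polygons avoid $c$ because they meet the vertical line through $z$ only in $z$.

Classify the petals by their side, the sign of their label, and the type $(a,b)$ of that window's fan. There are at most $4(w-1)$ classes, so some class has $N$ members. Their labels are distinct and have the same sign. Their slopes therefore lie in disjoint intervals, so they are pairwise apart.

Suppose they are right petals. By (b), they have size $a+1$. By (S), the fan of any one of their labels supplies $N$ left petals of size $b$ at $z$, pairwise apart. Together these form an $N$-fan of type $(a+1,b)$ over $J$. If they are left petals, we obtain type $(a,b+1)$ in the same way.

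The number of turns is at most $Rn+\sum_lT(w,N_l)$, which depends only on $w$ and $N$. This proves Proposition 5, and with it Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 Breaker's strategy

A *$\lambda$-star* at $v$ consists of $\lambda$ equally spaced rays from $v$. A vertex of a hole is *late* if it is not one of the two vertices played first.

**Proposition 7.** Let $\lambda\in\{3,5\}$. With $\lambda+1$ points per round, Breaker can assign a $\lambda$-star to every Maker point so that the following holds after each of his moves. If $H$ is a hole of Maker points and $v$ is a late vertex of $H$, then no ray of the star at $v$ enters the interior of $\operatorname{conv}H$.

With $\lambda+2$ points per round, he can also keep the directions of every star within $1^\circ$ of those of a fixed star.

*Proof.* For a Maker point $v$, let $E(v)$ be the set of earlier Maker points. Choose $\theta_v\in(0,\pi/2]$ such that $\theta_v\le\angle avb\le\pi-\theta_v$ for all distinct $a,b\in E(v)$.

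**Guards.** Breaker will choose closed discs $d_v\subset D_v$ centred at $v$, of radii $r_v\le R_v$, with $D_v\cap E(v)=\emptyset$. He will place *guards* $g_0(v),\dots,g_{\lambda-1}(v)$, one on each ray of the star, with
$$|vg_0(v)|<R_v\sin(\theta_v/2),\qquad |vg_j(v)|<r_v\sin(\theta_v/2)\quad(j\ge1).\tag{1}$$
We use the following fact, which comes from computing the height of an isosceles triangle.

**(F)** If $|vx|,|vy|\ge\rho$ and $\angle xvy\le\pi-\theta$, then the triangle $xvy$ contains every point of that angle within distance $\rho\sin(\theta/2)$ of $v$.

**Tasks.** Each Maker point $v$ has two *tasks* $(v,\epsilon)$, where $\epsilon\in\{\text{left},\text{right}\}$. The *zone* of $(v,\epsilon)$ is the union of $d_v$ with the closed half-disc of points $w\in D_v$ for which $g_0(v)$ lies on the directed line $vw$ or on its side $\epsilon$. Zones are closed. A legal position in $D_v\setminus d_v$ lies in just one of the two zones, since it is not on the line $vg_0(v)$.

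The task $(v,\epsilon)$ is *pending* at a point $w\ne v$ if both of the following hold:

* $w$ lies in its zone;
* for some $a\in E(v)$ strictly on side $\epsilon$ of the directed line $vw$, the open triangle $avw$ contains no Breaker point.

Adding Breaker points never makes an existing task pending. For a Maker point $q$ played after $v$, we have two observations.

1. If $(v,\epsilon)$ is not pending at $q$, then it is not pending near $q$. Indeed, the zone is closed, $q$ lies on no line $va$ with $a\in E(v)$, and containment in an open triangle is stable under small perturbations.
2. If it is pending at $q$, then one Breaker point can *settle* it, that is, make it not pending at $q$. Indeed, the relevant triangles $avq$ all lie on one side of $vq$, so they contain a common open triangle with base $vq$. Any point of this triangle works, including points arbitrarily close to $q$.

Breaker maintains two invariants after each of his moves.

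* **(I)** No task of $v$ is pending at a Maker point played after $v$.
* **(II)** At most two tasks are pending at any legal position.

**A round.** Suppose that Maker plays $q$. Call the tasks of earlier points *old*. By (II), at most two of them are pending at $q$. Breaker uses at most one point to leave at most one task $\tau$ pending there. He then proceeds as follows.

* Using observation 1, he chooses $D_q$ so small that it misses $E(q)$ and no old task other than $\tau$ is pending anywhere in it.
* He places $g_0(q)$ subject to (1). If $\tau$ exists, he uses observation 2 to make this same point settle $\tau$.
* He chooses $d_q$ so small that no old task is pending anywhere in it.
* He places the other guards, subject to (1), on the star determined by $g_0(q)$.

This uses at most $\lambda+1$ points. Any surplus points are then placed arbitrarily.

General position can be maintained. The point $g_0(q)$ is chosen from an open set, so the lines of the star can avoid all previously played points other than $q$. These lines are distinct because $\lambda$ is odd. Each remaining guard then has only finitely many forbidden positions on its ray.

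If $\lambda+2$ points are available, Breaker first settles both pending tasks. The direction of $g_0(q)$ is then free, and he chooses it within $1^\circ$ of a fixed direction.

Invariant (I) is preserved because no old task is now pending at $q$. For (II), consider a legal position. Outside $D_q$, only old tasks can be pending, and at most two of them. In $D_q\setminus d_q$, only $\tau$ and one task of $q$ can be pending. In $d_q$, only the two tasks of $q$ can be pending.

**Late vertices.** Let $v$ be a late vertex of a hole $H$ of Maker points, and take distinct $a,b\in H\cap E(v)$. Suppose that the ray through a guard $g$ of $v$ enters the interior of $\operatorname{conv}H$. If the ray lies in the angle $avb$, then (F) and (1) put $g$ in the triangle $avb$, which is impossible.

Otherwise, after possibly exchanging $a$ and $b$, there is $w\in H$ such that the rays $va,vb,vg,vw$ occur in this order within an angle smaller than $\pi$. Thus $\angle bvw<\pi-\theta_v$. The triangle $bvw$ contains no Breaker point. By (F) and (1), we have $w\in D_v$ if $g=g_0(v)$, and $w\in d_v$ otherwise. In particular, $w$ was played after $v$.

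The points $b$ and $g$ lie on the same side $\epsilon$ of $vw$. In both cases $w$ lies in the zone of $(v,\epsilon)$, so this task is pending at $w$. This contradicts (I). ∎

### 3.2 The three bounds

By Proposition 7, the interior angle at a late vertex lies in a closed sector between consecutive rays of its star.

* **Bias 4.** Take $\lambda=3$. Each late vertex has exterior angle at least $60^\circ$. The exterior angles are all positive and sum to $360^\circ$, and two vertices are not late. So there are at most five late vertices.

* **Bias 5.** Take $\lambda=3$ and a fixed star. Assign to each late vertex a sector of the fixed star that contains its interior angle when widened by $1^\circ$ on each side. For two late vertices $v,w$, the widened sectors contain the opposite vectors $w-v$ and $v-w$. Their axes therefore differ by at least $180^\circ-2\cdot61^\circ>0$. So there are at most three late vertices.

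* **Bias 7.** Take $\lambda=5$ and a fixed star. Now the axes differ by at least $180^\circ-2\cdot37^\circ=106^\circ$, and hence by $144^\circ$. No three of the five axes are pairwise $144^\circ$ apart. So there are at most two late vertices.

After Breaker's move, holes of Maker points thus have at most $7$, $5$ and $4$ vertices, respectively. One move of Maker increases the maximum size by at most one. She therefore never obtains a hole of size $9$, $7$ or $6$, respectively.

### 3.3 The case $k=4$

Let $S=\lceil s\rceil$. Say that an unplayed point $z$ has *order $j$* if at least $j$ distinct lines through $z$ each contain two Maker points on the same side of $z$. For $j\ge1$, general position prevents either player from ever occupying such a point. After two rounds there are infinitely many points of order $1$.

Given $S+1$ points of order $j$, Maker plays a point $a$ off all lines spanned by these points and the played points. The lines joining $a$ to the given points are distinct. After Breaker's reply, one of them, say $az$, still contains no played point except $a$. Maker plays a legal point between $a$ and $z$, and $z$ now has order $j+1$.

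Repeating this turns $N+S$ points of order $j$ into $N$ points of order $j+1$. So Maker can obtain a point $z$ of order $S+1$.

She now plays $c$ very close to $z$. With the $S+1$ pairs, $c$ forms $S+1$ empty triangles that pairwise meet only in $c$. One of them survives Breaker's reply. A point just outside the midpoint of one of its edges completes a $4$-hole. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Maker creates many thin holes with very different curvatures. A Breaker point close to a vertex misses almost all the thinner holes through that vertex, and it can replace the vertex in the thicker ones.

Let $G=\{0,\dots,2k-1\}^d$, $n=|G|=(2k)^d$ and $K=\binom d2$. The choice of $d$ gives $K>8sk$. Enumerate the pairs $i<j$ as $(i_r,j_r)$ for $1\le r\le K$, and put $u_r=e_{i_r}+e_{j_r}$.

A *run of class $r$* is a set
$$\{x+tu_r:t=0,\dots,k-1\},\qquad x\in G,\quad x_{i_r}=0,\quad x_{j_r}<k.$$
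Distinct runs span distinct lines. Each class has $n/(4k)$ runs, so there are more than $2sn$ runs in total.

**Lemma 8.** There is a linear map $\pi:\mathbb R^d\to\mathbb R^2$ with the following properties.

1. The vectors $\pi(u_r)$ have nonzero first coordinates and are pairwise nonparallel.
2. If $y\in G$ is not on the line $L$ of a run, then $\pi(y)\notin\pi(L)$.
3. If the lines of three runs have no common point, then neither do their images.

*Proof.* Properties 1 and 2 hold for generic $\pi$. They imply property 3 for triples containing two parallel lines. For any other triple $L_1,L_2,L_3$ without a common point, concurrency of the images forces a determinant to vanish. This determinant is a polynomial in $\pi$, so it suffices to show that it is not identically zero.

If two of the lines meet, a generic projection keeps their intersection off the image of the third. If the lines are pairwise skew, choose $p_1\in L_1$, and choose $p_2\in L_2$ outside the plane spanned by $p_1$ and $L_3$. After factoring out $p_2-p_1$, the first two lines cross at a point off the third. A generic projection of this quotient makes the determinant nonzero. ∎

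For small $\varepsilon>0$ define
$$\varphi(x)=\pi(x)+\sum_{r=1}^K\varepsilon^{2r}x_{i_r}x_{j_r}\,(0,1).$$
For each $x\in G$, Maker plays any legal point $m(x)$ within $\varepsilon^{2K+2}$ of $\varphi(x)$. Below, implied constants depend only on $k$, $d$ and $\pi$.

Along a run of class $r$, every monomial $x_{i_l}x_{j_l}$ with $l\ne r$ is affine in $t$. Hence
$$m(x+tu_r)=\varphi(x)+tu+\varepsilon^{2r}t^2(0,1)+O(\varepsilon^{2K+2}),\tag{2}$$
where $u=\pi(u_r)+O(\varepsilon^2)$ does not depend on $t$.

For a run $Q$ of class $r$, write $P_Q=\operatorname{conv}m(Q)$. By Lemma 8, for small $\varepsilon$ this polygon contains no Maker point outside $m(Q)$. Say that a point *harms* $Q$ if it lies in $P_Q$ at distance greater than $\varepsilon^{2r+1}$ from every point of $m(Q)$.

**Lemma 9.** For sufficiently small $\varepsilon$, no point harms three runs.

*Proof.* Otherwise there is a sequence $\varepsilon\to0$ along which a point $g=g_\varepsilon$ harms the same three runs and converges. Its limit lies on the three projected segments. By Lemma 8, the lines of the runs have a common point $x$, and $g\to\pi(x)$.

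The three lines have distinct classes $r_1<r_2<r_3$. Some coordinate is a constant integer on the second line and varies with unit speed along the first. So $x$ is a lattice point. Since $\pi(x)$ lies on all three projected segments, $x$ belongs to all three runs.

Put $\delta=|g-m(x)|$. Since $g$ harms the first run, $\delta>\varepsilon^{2r_1+1}$. For $r\in\{r_2,r_3\}$, equation (2) shows that $g$ lies within $O(\varepsilon^{2r})=o(\delta)$ of a line through $m(x)$ with direction $\pi(u_r)+o(1)$. Any limit of the unit vectors $(g-m(x))/\delta$ is then parallel to both $\pi(u_{r_2})$ and $\pi(u_{r_3})$. This contradicts Lemma 8. ∎

After $n$ rounds Breaker has played at most $sn$ points, and they harm at most $2sn$ runs. So some run $Q$, of class $r$ say, is harmed by none of them.

For $0\le t<k$, let $C_t$ be the set of played points in $P_Q$ within $\varepsilon^{2r+1}$ of the $t$th point of $m(Q)$. These sets are nonempty and disjoint, and together they contain every played point of $P_Q$.

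Choose any $p_t\in C_t$ for each $t$. By (2), for $a<b<c$,
$$\det(p_b-p_a,\;p_c-p_a)=\xi\,(b-a)(c-a)(c-b)\,\varepsilon^{2r}+O(\varepsilon^{2r+1}),$$
where $\xi\ne0$ is the first coordinate of $\pi(u_r)$. For small $\varepsilon$ these determinants all have the same sign. So every such choice is in convex position.

Take a choice whose convex hull has minimum area. If the hull contained another played point, that point would lie in $P_Q$ and hence in some $C_t$. Substituting it for $p_t$ would reduce the area. So the chosen points form a $k$-hole.

The argument does not depend on when Breaker places his $sn$ points, so it also applies to the one-round game. This proves Theorem 3. ∎

## References

[1] O. Aichholzer et al., *Erdős–Szekeres-type games*, European Workshop on Computational Geometry, 2019.

[2] N. Alon, *A non-linear lower bound for planar epsilon-nets*, Discrete & Computational Geometry 47 (2012), 235–244.

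[3] D. Conlon and J. Lim, *Fixing a hole*, arXiv:2108.07087.

[4] A. K. Das and T. Valla, *On Erdős–Szekeres Maker-Breaker games*, Computing in Geometry and Topology 5(2) (2026), doi:10.57717/cgt.v5i2.73.

[5] A. Džuklevski, D. Pálvölgyi, A. Pokrovskiy, C. D. Tóth, T. Valla and L. Verlinde, *Erdős–Szekeres Maker-Breaker Games*, arXiv:2505.15366. Preliminary version in COCOON 2025, LNCS 15983, 248–261.
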